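\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,esint}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\R{{\mathbb R}}
\newcommand\LL{{\mathbb L}}
\newcommand\PP{{\mathbb P}}
\newcommand\EE{{\mathbb E}}
\newcommand\bt{{\mathbf t}}
\newcommand\bs{{\mathbf s}}
\newcommand\bk{{\mathbf k}}
\newcommand\bX{{\mathbf X}}
\newcommand\bY{{\mathbf Y}}
\newcommand\bone{{\mathbf 1}}
\newcommand\cC{{\mathcal C}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cH{{\mathcal H}}
\newcommand\cM{{\mathcal M}}
\newcommand\cW{{\mathcal W}}
\newcommand\rd{{\mathrm d}}
\newcommand\re{{\mathrm e}}
\newcommand\ri{{\mathrm i}}
\newcommand\eps{\varepsilon}
\newcommand\av[1]{\langle #1\rangle}
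\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\title[Kekulé order for interacting electrons]{Kekulé order for interacting electrons\\ on the hexagonal lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the half-filled Hubbard model on a honeycomb lattice whose bonds can distort at an elastic cost. For every interaction strength, we prove the conjecture of Frank and Lieb that all minimizers are reflection-symmetric, with at most six atoms per cell, and we bound the cost of defects from below. For a quadratic elastic energy, and a weak interaction or a soft lattice, we prove that the minimizers have Kekulé O-type symmetry. At weak interaction we obtain a transition from a distorted to a pristine phase. Finally, we prove that Kekulé long-range order survives the thermal and quantum fluctuations of heavy nuclei at low temperature.
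\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A long half-filled ring of atoms lowers its energy by making its bonds alternately short and long. This is the Peierls instability. Kennedy and Lieb~\cite{KL87} showed for free electrons that no more complicated pattern does as well, and Lieb and Nachtergaele~\cite{LN95} extended this classification to Hubbard rings with $4n+2$ atoms.

Much less is known for graphene. Using reflection positivity, Frank and Lieb~\cite{FL11} proved that the honeycomb Hubbard model has \emph{one} optimal configuration with at most six atoms per cell and three bond lengths. They argued, without proof, that there is no optimal configuration of another kind. Gontier, Roussigné and Séré~\cite{GRS25} then minimized within this three-parameter family, for non-interacting electrons and a quadratic elastic energy. They found that two of the three lengths always agree (Kekulé O-type symmetry), that soft lattices distort, and that rigid ones do not. They left the interacting case open. Both works treat the nuclei as frozen, whereas simulations of related models find Kekulé phases with interactions~\cite{OY24} and with quantum phonons~\cite{MCJ24}.

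In this paper we prove the Frank--Lieb conjecture for all interaction strengths, and we extend both theorems of~\cite{GRS25} to interacting electrons and arbitrary periods. We then let the nuclei move, and prove that the Kekulé pattern persists as a thermodynamic phase at positive temperature.

\subsection{Peierls--Hubbard energy on the hexagonal lattice}

Let $\LL_2$ be the group of translations of the honeycomb lattice, and let $\Lambda_L$ be a rhombus of $L\times L$ two-atom cells. We draw the lattice on its dual tiling by equilateral triangles. Atoms $x$ are then triangles, and hexagons $p$ are vertices. The lines of the tiling cut bonds at right angles, and we call them \emph{mirrors}. The reflections in the mirrors generate a group $\cW$, which acts simply transitively on atoms. Its translations form a sublattice $\LL_6\subset\LL_2$ of index three. The bonds fall into three $\cW$-orbits, or \emph{colours}. Each atom meets one bond of each colour, and two colours alternate around each hexagon.

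A configuration is a family $\bt=(t_b)$ of real hopping amplitudes, one for each bond. On a finite set $\Lambda$ of atoms, the electrons have the Hamiltonian
\[
H_\Lambda(\bt)=-\sum_{\av{x,y}\subset\Lambda}\sum_{\sigma=\uparrow,\downarrow}t_{xy}\big(c_{x\sigma}^*c_{y\sigma}+c_{y\sigma}^*c_{x\sigma}\big)+U\sum_{x\in\Lambda}\big(n_{x\uparrow}-\tfrac12\big)\big(n_{x\downarrow}-\tfrac12\big),
\]
with $U\in\R$. Let $E_\Lambda(\bt)$ be its lowest eigenvalue on Fock space, which corresponds to half filling~\cite{FL11}. For periodic $\bt$ we set $e(\bt)=e_U(\bt):=\lim_L E_{\Lambda_L}(\bt)/|\Lambda_L|$. The total energy per atom is
\[
\boxed{\cE(\bt)=\cE_U(\bt):=e_U(\bt)+\tfrac32\av{F(t_b)}_b,}
\]
where $\av\cdot_b$, $\av\cdot_x$ and $\av\cdot_p$ denote averages over bonds, atoms and hexagons. We consider two kinds of elastic energy.
\begin{itemize}
\item[(a)] As in~\cite{FL11}, the amplitudes are positive. The function $F$ is continuous on $(0,\infty)$, tends to $+\infty$ at $0$ and is superlinear at infinity. It need not be convex.
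\item[(b)] As in~\cite{GRS25}, the amplitudes are real and $F(t)=\frac\mu2(t-1)^2$, where $\mu>0$ is the rigidity.
\end{itemize}
A \emph{minimizer} always means a minimizer of $\cE$ among all periodic configurations, of all periods.

Let $\bt_x\in\R^3$ list the amplitudes at the atom $x$, ordered by colour, and let $|\bt|_x$ list their moduli. We call $\bt$ \emph{symmetric} if $\bt_x=(t,u,v)$ does not depend on $x$, and we then identify $\bt$ with this triple. These are the configurations of~\cite{FL11,GRS25}. If $b_1,\dots,b_6$ are the moduli of the amplitudes around a hexagon $p$, in cyclic order, its \emph{defect} is
\[
D_p(\bt):=\big(\min_i b_i\big)^2\max_i|b_i-b_{i+2}|.
\]
A positive configuration is symmetric if and only if all its defects vanish.

\subsection{Main results}

\begin{theorem}[The Frank--Lieb conjecture]\label{thm:FL}
For all $U\in\R$ and $t_{\max}>0$ there is $c>0$ such that every periodic configuration with $|t_b|\le t_{\max}$ satisfies
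\begin{equation}\label{eq:main}
\boxed{e(\bt)\ \ge\ \big\langle e(|\bt|_x)\big\rangle_x+c\,\big\langle D_p(\bt)^7\big\rangle_p.}
\end{equation}
In both cases (a) and (b), minimizers exist, and every minimizer is positive and symmetric.
\end{theorem}

The constant does not depend on the period, so the theorem also covers non-periodic samples. Take amplitudes in a compact subset of $(0,\infty)$, and suppose that their energy in $\Lambda_L$ is within $O(L)$ of the optimum. Then for each $\eps>0$ only $O(L)$ of the $L^2$ hexagons have $D_p>\eps$; see~\eqref{eq:finite}.

The remaining results concern case (b).

\begin{theorem}[Kekulé symmetry]\label{thm:O}
There is $U_0>0$ such that, for all $\mu>0$ and $|U|\le U_0(1+\mu^{-1})$, every minimizer satisfies $t=u\le v$ up to permutation.
\end{theorem}

Let $0<\mu_c\le\mu_c'$ be the two explicit thresholds obtained in~\cite{GRS25} for $U=0$. They are evaluated there as $\mu_c\approx0.888$ and $\mu_c'\approx1.114$.

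\begin{theorem}[Phase transition]\label{thm:trans}
For each $\eps>0$ there is $U_\eps>0$ such that the following holds when $|U|\le U_\eps(1+\mu^{-1})$.
\begin{enumerate}
\item[(i)] If $\mu\le\mu_c-\eps$, every minimizer satisfies $t=u<v$ up to permutation.
\item[(ii)] If $\mu\ge\mu_c'+\eps$, the minimizer is unique and satisfies $t=u=v$.
\end{enumerate}
\end{theorem}

The condition on $U$ allows all rigidities if the interaction is weak, and all interactions if the lattice is soft enough.

We now make the amplitudes dynamical, with a mass $M$. Fix a compact interval $I\subset[0,\infty)$ containing $[1,1+2/\mu]$. Each $t_b$ moves in $I$, with Neumann conditions, and the Hamiltonian is
\[
\cH_\Lambda:=\sum_b\Big(-\frac1{2M}\frac{\partial^2}{\partial t_b^2}+F(t_b)\Big)+H_\Lambda(\bt),
\]
where $b$ runs over the bonds that meet $\Lambda$. This is the Su--Schrieffer--Heeger--Hubbard model with bond phonons. Let $\PP_L$ be the law of $\bt$ in the Gibbs state of $\cH_{\Lambda_L}$ at inverse temperature $\beta$. We average it over the $L^2$ translations that bring a cell of $\Lambda_L$ to the origin. An \emph{infinite-volume state} is any weak limit point $\PP$ of these averages.

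\begin{theorem}[Kekulé long-range order]\label{thm:LRO}
Suppose that every minimizer satisfies $t=u<v$ up to permutation, as in Theorem~\ref{thm:trans}(i). Let $\cM_i$ be the set of minimizing triples whose largest entry has colour $i$. For every $\eps>0$ there are $\beta_0$ and $M_0$ such that, for $\beta\ge\beta_0$ and $M\ge M_0$, every infinite-volume state satisfies
\[
\PP\big(\bt_x\text{ and }\bt_y\text{ are within }\eps\text{ of the same }\cM_i\big)\ge1-\eps\qquad\text{for all atoms }x,y.
\]
This includes the ground state and the case of classical nuclei, obtained by letting $\beta\to\infty$ or $M\to\infty$ at fixed $L$.
\end{theorem}

Translations permute the colours cyclically, so the three patterns are equally likely. The theorem says that arbitrarily distant atoms choose the same one: translation invariance is spontaneously broken. For every $U$, this happens on all sufficiently soft lattices.

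\medskip

The main new ingredient is a strict form of the reflection inequality of~\cite{Lie94,LN95}. For a finite ring one can analyse the case of equality, as in~\cite{LN95}. In the plane the gain must be proportional to the length of the mirror. For flux defects and free fermions, Goller and Porta~\cite{GP25} obtained an extensive gain by computing band energies, but here we know nothing about the ground state. We write the partition function as a scalar product of two vectors, one for each half-plane. The equations of motion make them approximate eigenvectors of the same operators, with eigenvalues that do not involve $U$. Wherever the eigenvalues differ, the overlap drops.

The other arguments build on known methods. We apply chessboard estimates one direction at a time, as in~\cite{FL11}. Theorems~\ref{thm:O} and~\ref{thm:trans} combine~\cite{GRS25} with the multiscale expansion of Giuliani and Mastropietro~\cite{GM10}. Theorem~\ref{thm:LRO} is a Peierls argument in the style of~\cite{FL78}; see~\cite{LM94,FG26} for long-range order in the static Holstein and lattice Gross--Neveu models. No torus is reflection positive in all three directions~\cite{FILS80,FL11}, so we reach infinite volume by a large deviation argument, in the spirit of~\cite{BK06}.

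We do not address the conjecture of~\cite{GRS25} that there is a single threshold. We also do not determine the minimizing triples when $|U|$ is large compared with $1+\mu^{-1}$.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{First facts on the Peierls--Hubbard energy}

\subsection{The energy per atom}

The hopping term of a bond $b$ has norm $2|t_b|$. For disjoint sets this gives
\begin{equation}\label{eq:local}
|E_{\Lambda\cup\Lambda'}-E_\Lambda-E_{\Lambda'}|\le2t_{\max}\,\#\{\text{bonds between }\Lambda\text{ and }\Lambda'\}.
\end{equation}
Hence $e(\bt)$ exists. If $\Lambda_L$ is a period cell, then $E_{\Lambda_L}(\bt)$ differs from $|\Lambda_L|e(\bt)$ by at most $Ct_{\max}L$.

\begin{lemma}\label{lem:first}
The function $e_U(t,u,v)$ is invariant under permutations, $1$-Lipschitz in each variable, and nonincreasing in each variable on $\R_+^3$. Moreover
\[
e_{rU}(r\bt)=re_U(\bt)\quad(r>0),\qquad|e_U-e_0|\le|U|/4.
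\]
In case (b), the minimizers of $\cE$ over $\R_+^3$ lie in $[1,1+2/\mu]^3$.
\end{lemma}

\begin{proof}
The lattice symmetries realize all permutations of the colours, and there is half a bond of each colour per atom. The displayed relations are immediate. When $t=0$ the lattice falls into disjoint hexagons. A product of their ground states, each with a definite particle number, has no hopping energy on the $t$-bonds. Thus $e(t,u,v)\le e(0,u,v)$, and monotonicity follows because $e$ is concave. Finally, $\cE=e+\frac\mu4\sum_i(t_i-1)^2$ is strictly decreasing in $t_i$ on $[0,1]$ and strictly increasing on $[1+2/\mu,\infty)$.
\end{proof}

\subsection{Majorana operators}

Call the two sublattices $A$ and $B$. On $A$ we write $c_{x\uparrow}=\frac12(\gamma_x^1+\ri\gamma_x^2)$ and $c_{x\downarrow}=\frac12(\gamma_x^3+\ri\gamma_x^4)$. On $B$ we multiply the right-hand sides by $\ri$. The $\gamma_x^\alpha$ are self-adjoint, they anticommute, and their squares are $1$. We have
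\[
H_\Lambda(\bt)=-\frac\ri2\sum_{x\in A,\,y\in B}\sum_{\alpha=1}^4t_{xy}\gamma_x^\alpha\gamma_y^\alpha-\frac U4\sum_x\gamma_x^1\gamma_x^2\gamma_x^3\gamma_x^4 .
\]
With $\ad:=[H_\Lambda(\bt),\,\cdot\,]$, we find $\ad\gamma_x^1=\pm\ri\sum_yt_{xy}\gamma_y^1+\frac U2\gamma_x^2\gamma_x^3\gamma_x^4$, with the upper sign on $A$. Therefore $\ad^2\gamma_x^1$ is the sum of $\sum_{y,x'}t_{xy}t_{yx'}\gamma_{x'}^1$ and of odd terms supported on $x$ and its neighbours. If $x\ne x'$ have a common neighbour $z\in\Lambda$, it is unique, and
\begin{equation}\label{eq:anti}
\{\gamma_x^1,\gamma_{x'}^1\}=\{\ad\gamma_x^1,\gamma_{x'}^1\}=0,\qquad\{\ad^2\gamma_x^1,\gamma_{x'}^1\}=2t_{xz}t_{zx'} .
\end{equation}
The last anticommutator is a number, and it does not depend on $U$.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strict reflection positivity}

We say that a mirror $\ell$ \emph{splits} a finite set $\Lambda$ if each bond crossing $\ell$ has both ends or no end in $\Lambda$. Let $\Lambda^\pm$ be the union of the part of $\Lambda$ on the side $\pm$ of $\ell$ with its mirror image. The configuration $\bt^\pm$ agrees with $\bt$ on the side $\pm$, is invariant under the reflection, and equals $|t_b|$ on the cut bonds.

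Let $p$ be a hexagon centred on $\ell$. We number its amplitudes $t_1,\dots,t_6$ so that $t_1,t_4$ are cut and $t_2,t_3$ lie on the side $+$. With $b_i=|t_i|$, we set
\[
g_\ell(p):=\sqrt{b_1b_4}\;|b_2b_3-b_5b_6|.
\]

\begin{proposition}\label{prop:strict}
There is $c>0$, depending only on $U$ and $t_{\max}$, such that whenever $\ell$ splits $\Lambda$ and $|t_b|\le t_{\max}$,
\[
E_\Lambda(\bt)\ge\tfrac12E_{\Lambda^+}(\bt^+)+\tfrac12E_{\Lambda^-}(\bt^-)+c\sum_pg_\ell(p)^7 .
\]
The sum runs over the hexagons of $\Lambda$ centred on $\ell$.
\end{proposition}

The rest of this section proves the proposition.

\subsection{The partition function as a scalar product}

The cut bonds are parallel, so we may name the sublattices in such a way that their $A$-ends are on the side $+$. Let $x\mapsto\bar x$ be the reflection, and let $\theta$ be the antilinear automorphism with $\theta\gamma_x^\alpha=\gamma_{\bar x}^\alpha$. The reflection exchanges $A$ and $B$, so $\theta$ maps each term of the Hamiltonian to the reflected term. Let $\mathfrak A$ be the algebra of the side $+$. The Hamiltonians $H:=H_\Lambda(\bt)$ and $H^\pm:=H_{\Lambda^\pm}(\bt^\pm)$ have the form
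\begin{align*}
H&=K^++\theta K^--\ri\sum_{x,\alpha}\Gamma^+_{x\alpha}\,\theta\Gamma^-_{x\alpha},&
H^\pm&=K^\pm+\theta K^\pm-\ri\sum_{x,\alpha}\Gamma^\pm_{x\alpha}\,\theta\Gamma^\pm_{x\alpha}.
\end{align*}
Here $K^\pm\in\mathfrak A$ are even, $x$ runs over the $A$-ends of the cut bonds, and
\[
\Gamma^+_{x\alpha}:=\sqrt{|t_{x\bar x}|/2}\;\gamma_x^\alpha,\qquad\Gamma^-_{x\alpha}:=\operatorname{sgn}(t_{x\bar x})\,\Gamma^+_{x\alpha}.
\]

Let $\tr$ be the normalized trace, and fix $\beta>0$. For an even self-adjoint $K$, even or odd operators $X_i$, and $\beta>\tau_1>\dots>\tau_n>0$, we set
\[
[X_1(\tau_1)\cdots X_n(\tau_n)]_K:=\tr\big(\re^{-(\beta-\tau_1)K}X_1\re^{-(\tau_1-\tau_2)K}\cdots X_n\re^{-\tau_nK}\big).
\]
We extend this to all orders of the times by letting odd symbols anticommute and even symbols commute with everything. Hölder's inequality for traces gives
\begin{equation}\label{eq:holder}
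\big|[X_1(\tau_1)\cdots X_n(\tau_n)]_K\big|\le\tr(\re^{-\beta K})\prod_i\|X_i\|.
\end{equation}

Write $\xi=(\tau,x,\alpha)$ and $\Gamma^\pm(\xi)=\Gamma^\pm_{x\alpha}(\tau)$, and consider the fermionic Fock space over $L^2(\rd\xi)$. Let $\bX$ be a string of an even number of odd symbols from $\mathfrak A$. We define $\Omega^\pm(\bX)$ as the vector with $n$-particle component
\[
(n!)^{-1/2}\,[\bX\,\Gamma^\pm(\xi_1)\cdots\Gamma^\pm(\xi_n)]_{K^\pm}.
\]
It has finite norm by~\eqref{eq:holder}, and its odd components vanish. For the empty string we write $\Omega^\pm$. Such vectors are known as continuous matrix product states~\cite{VC10}. The next lemma is a form of reflection positivity for Majorana operators~\cite{JP15}.

\begin{lemma}\label{lem:fock}
We have
\[
[\bX\,\theta\bY]_H=\av{\Omega^-(\bY),\Omega^+(\bX)},\qquad[\bX\,\theta\bY]_{H^\pm}=\av{\Omega^\pm(\bY),\Omega^\pm(\bX)}.
\]
\end{lemma}

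\begin{proof}
The Dyson series in the cut bonds reads
\[
[\bX\,\theta\bY]_H=\sum_n\frac1{n!}\int\Big[\bX\,\theta\bY\prod_{k=1}^n\ri\,\Gamma^+(\xi_k)\,\theta\Gamma^-(\xi_k)\Big]_{K^++\theta K^-}\rd\xi_1\cdots\rd\xi_n .
\]
Moving all the $\Gamma^+$ to the left leaves the factor $\ri^n(-1)^{n(n-1)/2}$, which is $1$ for even $n$. Odd operators on opposite sides anticommute, and $\tr(X\theta Y)=\tr X\,\overline{\tr Y}$ for $X,Y\in\mathfrak A$. So the integrand equals
\[
[\bX\,\Gamma^+(\xi_1)\cdots\Gamma^+(\xi_n)]_{K^+}\ \overline{[\bY\,\Gamma^-(\xi_1)\cdots\Gamma^-(\xi_n)]_{K^-}},
\]
and it vanishes for odd $n$. The proof for $H^\pm$ is the same.
\end{proof}

In particular $Z:=\tr\re^{-\beta H}=\av{\Omega^-,\Omega^+}$ and $Z^\pm:=\tr\re^{-\beta H^\pm}=\|\Omega^\pm\|^2$.

\subsection{Separating the two vectors}

For a hexagon on $\ell$, set
\[
\pi_p^+:=\sqrt{b_1b_4}\;t_2t_3,\qquad\pi_p^-:=\operatorname{sgn}(t_1t_4)\sqrt{b_1b_4}\;t_5t_6,\qquad\delta_p:=|\pi_p^+-\pi_p^-|\ge g_\ell(p).
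\]
We keep every fifth hexagon along $\ell$, choosing the residue class that carries the largest part of $\sum\delta_p^7$. We discard those with $\delta_p=0$. For each remaining $p$ we cut $(0,\beta)$ into $\lfloor\beta/\eps_p\rfloor$ intervals of length $\eps_p$, which will be chosen below, and a remainder. A \emph{block} $\nu$ is such a hexagon together with one of these intervals.

Fix a block. Let $x,x'$ be the $A$-ends of its two cut bonds. Take a real smooth function $\phi$, compactly supported in its interval, with $\|\phi\|_2=1$ and $\|\phi'''\|_2\le C\eps_p^{-3}$. With $a(\cdot)$ the annihilation operators of the Fock space, set
\[
B_\nu:=a(\phi\otimes\delta_{x',1})\,a(\phi'''\otimes\delta_{x,1}),\qquad Y_\nu:=B_\nu+B_\nu^* .
\]
Then $\|Y_\nu\|\le C_2\eps_p^{-3}$, and operators of different blocks commute.

\begin{lemma}\label{lem:coherent}
There is $C_1$, depending only on $U$ and $t_{\max}$, such that for all real $s_\nu$ with $|s_\nu\pi_p^\pm|\le\frac12$,
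\[
\Big\langle\Omega^\pm,\prod_\nu(1+s_\nu Y_\nu)\,\Omega^\pm\Big\rangle\le Z^\pm\exp\sum_\nu\big(-2s_\nu\pi_p^\pm+2C_1\eps_p|s_\nu|\big).
\]
\end{lemma}

\begin{proof}
By the definition of $\Omega^\pm$, we have $B_\nu\Omega^\pm(\bX)=\Omega^\pm(\bX X_\nu)$, where
\[
X_\nu:=\iint\phi'''(\tau)\phi(\tau')\,\Gamma^\pm_{x1}(\tau)\Gamma^\pm_{x'1}(\tau')\,\rd\tau\,\rd\tau'.
\]
Expand the product and move each $B_\nu^*$ to the other side of the scalar product. Lemma~\ref{lem:fock} shows that the left-hand side equals
\begin{equation}\label{eq:bracket}
\Big[\prod_\nu\big(1+s_\nu X_\nu+s_\nu\theta X_\nu\big)\Big]_{H^\pm}.
\end{equation}

We integrate by parts three times in the variable $\tau$ of $X_\nu$. Inside the bracket, the derivative of an odd symbol $X(\tau)$ is $(\ad X)(\tau)$, where now $\ad=[H^\pm,\,\cdot\,]$. In addition the bracket jumps when $\tau$ crosses the time of another odd symbol $X'$, and the jump is the insertion of $\{X,X'\}$.

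Other blocks cause no jump. Indeed, those of the same hexagon occupy other time intervals. Those of other hexagons sit at graph distance at least $8$ from $x$, while $\ad^m$ enlarges supports by at most $m\le3$. So the anticommutators vanish, even if these blocks have already been integrated by parts. By~\eqref{eq:anti}, the only jump occurs at $\tau=\tau'$, in the third derivative. Hence $X_\nu$ can be replaced in~\eqref{eq:bracket} by
\[
-\pi_p^\pm-\iint\phi(\tau)\phi(\tau')\,(\ad^3\Gamma^\pm_{x1})(\tau)\,\Gamma^\pm_{x'1}(\tau')\,\rd\tau\,\rd\tau'.
\]
Since $\theta H^\pm=H^\pm$, we can likewise replace $\theta X_\nu$ by the image of this expression under $\theta$.

We have $\|\phi\|_1^2\le\eps_p$ and $\|\ad^3\Gamma^\pm_{x1}\|\,\|\Gamma^\pm_{x'1}\|\le C_1$. After making all the replacements, we collect the constants in each factor, expand, and use~\eqref{eq:holder}. This bounds~\eqref{eq:bracket} by $Z^\pm\prod_\nu(1-2s_\nu\pi_p^\pm+2C_1\eps_p|s_\nu|)$.
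\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:strict}]
Take $\eps_p=\delta_p/(4C_1)$ and $s_\nu=c_0\delta_p^7\operatorname{sgn}(\pi_p^+-\pi_p^-)$. The $\delta_p$ are bounded, so for small $c_0$ we have $|s_\nu|\,\|Y_\nu\|\le\frac12$ and $|s_\nu\pi_p^\pm|\le\frac12$. The operator $G:=\prod_\nu(1+s_\nu Y_\nu)$ is then positive, and
\[
G^{-1}\le\prod_\nu\re^{2s_\nu^2\|Y_\nu\|^2}(1-s_\nu Y_\nu).
\]
The Cauchy--Schwarz inequality and Lemma~\ref{lem:coherent} give
\begin{align*}
Z^2&\le\av{\Omega^+,G\,\Omega^+}\av{\Omega^-,G^{-1}\Omega^-}\\
&\le Z^+Z^-\exp\sum_\nu\big(-2|s_\nu|\delta_p+4C_1\eps_p|s_\nu|+2C_2^2s_\nu^2\eps_p^{-6}\big).
\end{align*}
For small $c_0$, each term of the sum is at most $-\frac12c_0\delta_p^8$. The hexagon $p$ carries $\lfloor4C_1\beta/\delta_p\rfloor$ blocks. We take logarithms, divide by $\beta$ and let $\beta\to\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
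\section{Periodicity of minimizers}

\subsection{A chessboard estimate in three directions}

We state the estimate abstractly, because it is needed again in Section~\ref{sec:LRO}.

A \emph{labelling} $\lambda$ assigns to each triangle a letter from a finite alphabet. We allow a $\cW$-invariant constraint on the two letters across each side, provided that equal letters satisfy it. The two \emph{foldings} $\lambda^\pm$ along a mirror keep the labels on one side and reflect them onto the other. The \emph{star} $\sigma_p$ of a vertex $p$ is the labelling of the six triangles around it. Let $E_\Lambda(\lambda)$ be a real function with the following properties.
\begin{itemize}
\item[(H1)] It depends only on the labels in $\Lambda$, and it is $\cW$-invariant.
\item[(H2)] For disjoint sets, $|E_{\Lambda\cup\Lambda'}-E_\Lambda-E_{\Lambda'}|\le C\,\#\{\text{common sides}\}$.
\item[(H3)] If $\ell$ splits $\Lambda$, then $E_\Lambda(\lambda)\ge\frac12E_{\Lambda^+}(\lambda^+)+\frac12E_{\Lambda^-}(\lambda^-)+\sum_pg(\sigma_p,\ell)$.
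\end{itemize}
In (H3) the sum runs over the vertices on $\ell$ whose star lies in $\Lambda$. The function $g\ge0$ is $\cW$-invariant, and vanishes when the star is symmetric about $\ell$.

Let $e(\lambda)$ be the energy per triangle of a periodic labelling, and $e(\lambda_x)$ that of the constant labelling with letter $\lambda_x$. Starting from $\sigma_p^0=\sigma_p$, we define random stars as follows. At step $n$, choose a mirror $\ell_n$ through $p$ uniformly, and let $\sigma_p^{n+1}$ be either folding of $\sigma_p^n$ along $\ell_n$, with probability $\frac12$.

\begin{lemma}\label{lem:chess}
Every periodic labelling satisfies
\[
e(\lambda)\ge\av{e(\lambda_x)}_x+\frac12\sum_{n\ge0}\big\langle\EE\,g(\sigma_p^n,\ell_n)\big\rangle_p .
\]
\end{lemma}

\begin{proof}
\underline{First step: one direction}. The mirrors of a given direction cut the plane into strips. For a strip $S$, let $\lambda^S$ be the periodic labelling obtained by reflecting $\lambda|_S$ repeatedly. We claim that
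\begin{equation}\label{eq:onedir}
e(\lambda)\ge\av{e(\lambda^S)}_S+\tfrac12\av{g(\sigma_p,\ell)}_p,
\end{equation}
where $\ell$ is the mirror of that direction through $p$.

Consider a \emph{ribbon} $R$ of finitely many consecutive strips, with a labelling $\lambda$ that is periodic along them. Truncate $R$ by restricting the coordinate of the atoms along the strips to a long interval. Every interior mirror splits the truncated ribbon. By (H2), its energy per unit length has a limit $\epsilon(R,\lambda)$. A strip has two triangles per unit length, and we set
\[
\Psi(R,\lambda):=\epsilon(R,\lambda)-2\sum_{S\subset R}e(\lambda^S)-\sum_{\ell\text{ interior}}\av{g(\sigma_p,\ell)}_{p\in\ell}.
\]
By (H3), folding along an interior mirror gives
\[
\Psi(R,\lambda)\ge\tfrac12\Psi(R^+,\lambda^+)+\tfrac12\Psi(R^-,\lambda^-).
\]

Call an interior mirror a \emph{fault} if the two adjacent strips are not mirror images. Let $m_k$ be the infimum of $\Psi$ over labelled ribbons with at most $k$ faults. Without faults, (H1) and (H2) show that $\epsilon$ is additive in the number of strips up to a bounded error, so $m_0\ge-C$. Cutting along the faults shows that every $m_k$ is finite. If there are exactly $k\ge1$ faults, fold along fault number $\lceil k/2\rceil$. The two new ribbons have at most $k-1$ and at most $k$ faults. Hence $m_k\ge\frac12(m_{k-1}+m_k)$, and so $m_k\ge m_0$ for all $k$. Dividing $\Psi\ge-C$ by the number of strips, and letting this number grow, we get~\eqref{eq:onedir}.

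\medskip
\underline{Second step: iteration}. Let $\lambda^0=\lambda$. To obtain $\lambda^{n+1}$, choose a direction uniformly, choose a strip $S$ uniformly within a period, and set $\lambda^{n+1}=(\lambda^n)^S$. The expected frequency of each letter does not change. Each vertex borders two strips, which give the two foldings of its star. Therefore the expected distribution of the stars of $\lambda^n$, modulo $\cW$, is the law of $\sigma_p^n$ averaged over $p$. Iterating~\eqref{eq:onedir},
\[
e(\lambda)\ge\EE\,e(\lambda^N)+\frac12\sum_{n<N}\big\langle\EE\,g(\sigma_p^n,\ell_n)\big\rangle_p .
\]

Three suitable foldings make any star constant:
\[
123456\ \to\ 123321\ \to\ 223333\ \to\ 333333 .
\]
Constant stars remain constant. So the density $\rho_N$ of non-constant stars in $\lambda^N$ satisfies $\EE\rho_N\to0$. Cut the plane into rhombi of side $m$. The labelling is constant on all but a fraction $Cm^2\rho_N$ of them, so (H2) gives
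\[
\big|e(\lambda^N)-\av{e(\lambda^N_x)}_x\big|\le C(m^{-1}+m^2\rho_N).
\]
Letting $N\to\infty$ and then $m\to\infty$, we find $\EE\,e(\lambda^N)\to\av{e(\lambda_x)}_x$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:FL}}

On each bond $xy$ of colour $i$, write $t_{xy}=\lambda_{x,i}\lambda_{y,i}$ in a periodic way, with the constraint $|\lambda_{x,i}|=|\lambda_{y,i}|$. The triples $\lambda_x$ form a labelling with a finite alphabet. Its foldings represent $\bt^\pm$, and the constant labelling $\lambda_x$ represents $|\bt|_x$. By~\eqref{eq:local} and Proposition~\ref{prop:strict}, Lemma~\ref{lem:chess} applies with $g=c\,g_\ell^7$.

Number the bonds of a hexagon so that $|b_2-b_4|=\max_i|b_i-b_{i+2}|$. Fold it through the bonds $1,4$ and then through the bonds $2,5$, as follows:
\[
(b_1,\dots,b_6)\ \to\ (b_1,b_2,b_3,b_4,b_3,b_2)\ \to\ (b_3,b_2,b_3,b_4,b_3,b_4).
\]
For the last hexagon and the mirror through the bonds $1,4$, we have
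\[
g_\ell=b_3\sqrt{b_3b_4}\,|b_2-b_4|\ge D_p.
\]
These choices have probability $1/108$. So the term $n=2$ of Lemma~\ref{lem:chess} gives~\eqref{eq:main}.

Let $\cE_{\min}$ be the minimum of $\cE$ over nonnegative triples. It is attained, and only at positive triples. This follows from the growth of $F$ in case (a), and from Lemma~\ref{lem:first} in case (b). Adding the elastic energy to~\eqref{eq:main} gives
\[
\cE(\bt)-\cE_{\min}\ge\big\langle\cE(|\bt|_x)-\cE_{\min}\big\rangle_x+\tfrac32\big\langle F(t_b)-F(|t_b|)\big\rangle_b+c\av{D_p^7}_p .
\]
The three terms are nonnegative, so they all vanish for a minimizer. The first then shows that no amplitude is zero, the second that none is negative, and the third that $\bt$ is symmetric. \qed

\medskip

Any configuration on $\Lambda_L$ can be made periodic by changing it near the boundary. Hence, for nonnegative amplitudes in a compact interval on which $F$ is finite,
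\begin{equation}\label{eq:finite}
\begin{split}
&E_{\Lambda_L}(\bt)+\sum_bF(t_b)-|\Lambda_L|\cE_{\min}\\
&\qquad\ge\sum_{p\subset\Lambda_L}\Big(\frac13\sum_{x\in p}\big(\cE(\bt_x)-\cE_{\min}\big)+cD_p^7\Big)-CL .
\end{split}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Kekulé symmetry and phase transition}

From now on we are in case (b). By Theorem~\ref{thm:FL}, it remains to minimize over triples $\bt\in[1,1+2/\mu]^3$. Let $\bone=(1,1,1)$ and let $\bar t$ be the mean of $\bt$. We write $\bt=\bar t\,(\bone+\bs)$, where $\bs$ lies in the triangle
\[
\Delta:=\{\bs\in\R^3:\ s_1+s_2+s_3=0,\ s_i\ge-1\}.
\]
Setting $R(\bs,U):=e_U(\bone+\bs)-e_0(\bone+\bs)$, we have
\begin{equation}\label{eq:scaling}
\cE_U(\bt)=\cE_0(\bt)+\bar t\,R(\bs,U/\bar t).
\end{equation}
At $U=0$, the O-type triples win only by a margin of order $|\bs|^3$. We therefore need three derivatives of $R$, uniformly as the gap closes at $\bs=0$.

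\begin{proposition}\label{prop:reg}
There are $U_1>0$ and $C$ such that $R$ extends analytically to the product of a complex neighbourhood of $\Delta\setminus\{0\}$ with the disc $|U|<U_1$. On $\Delta\setminus\{0\}$ and in this disc, the $\bs$-derivatives of order at most three of $R(\bs,U)$ and of $e_0(\bone+\bs)$ are bounded by $C$.
\end{proposition}

The proof is in Appendix~\ref{app}. Since $R(\bs,0)=0$, the Schwarz lemma improves the bounds on $R$ to $C|U|$. Both functions are then $C^2$ on all of $\Delta$, with Lipschitz second derivatives.

\subsection{Proof of Theorem~\ref{thm:O}}

We have $e_0(\bt)\ge-3\bar t$ and $e_0(t,1,1)\le e_0(t,0,0)=-t$. Comparing a minimizer with $(1+2/\mu,1,1)$ gives $3\bar t\ge1+\mu^{-1}-|U|/2$. If $U_0\le1$, then $U':=U/\bar t$ satisfies $|U'|\le6U_0$.

After a permutation we can write
\[
\bs=\bs(\vartheta):=\rho\,\big(\cos\vartheta,\ \cos(\vartheta-\tfrac{2\pi}3),\ \cos(\vartheta+\tfrac{2\pi}3)\big),\qquad\rho\ge0,\quad0\le\vartheta\le\tfrac\pi3 .
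\]
We must show that $\rho\vartheta=0$. The arc from $\bs(0)$ to $\bs(\vartheta)$ lies in $\Delta$. Along it the elastic energy is constant, and
\[
W:=\prod_i(1+s_i)=1-\tfrac34\rho^2+\tfrac14\rho^3\cos3\vartheta\ \ge0 .
\]

Let $A(\bk)$ be the off-diagonal $3\times3$ block of the Bloch hopping matrix $T(\bk)$ of $\bone+\bs$. Since $\int_\R\log(1+x/\omega^2)\,\rd\omega=2\pi\sqrt x$, we have
\begin{equation}\label{eq:e0}
e_0(\bone+\bs)=-\frac1{6\pi}\fint\int_\R\log\det\big(1+\omega^{-2}A^*A(\bk)\big)\,\rd\omega\,\rd\bk .
\end{equation}
The characteristic polynomial is computed in~\cite[Section~3]{GRS25}:
\[
\det(\omega^2+A^*A)=\omega^6+\alpha_1\omega^4+\big(\alpha_2+6W\operatorname{Re}\zeta\big)\omega^2+|\alpha_3+W\zeta|^2 .
\]
Here $\alpha_1,\alpha_2$ and $\alpha_3\ge0$ depend only on $\rho$. The function $\zeta(\bk)$ is $3$ minus a sum of three nonconstant plane waves, so $\operatorname{Re}\zeta\ge0$ and $\fint\zeta=3$. As $\|A\|\le3$, it follows that
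\[
\partial_W\log\det(\omega^2+A^*A)\ge\frac{6\omega^2\operatorname{Re}\zeta}{(\omega^2+9)^3}.
\]
Integrating along the arc, we obtain a constant $c>0$ such that
\[
e_0(\bone+\bs(\vartheta))-e_0(\bone+\bs(0))\ge c\rho^3\vartheta^2 .
\]

The second-order Taylor polynomial of $R(\cdot,U')$ at the origin is invariant under permutations, hence radial. Proposition~\ref{prop:reg} therefore gives $|\partial_\vartheta^2R|\le C|U'|\rho^3$. By symmetry, $\partial_\vartheta R=0$ at $\vartheta=0$. Thus
\[
e_{U'}(\bone+\bs(\vartheta))-e_{U'}(\bone+\bs(0))\ge(c-C|U'|)\rho^3\vartheta^2 .
\]
For small $U_0$, a minimizer must have $\rho\vartheta=0$. \qed

\subsection{Proof of Theorem~\ref{thm:trans}}

We take $U_\eps\le U_0$.

\underline{Small $\mu$}. In the variable $\mathbf y=\mu\bt$, the function $\mu\cE_U$ differs by at most $\mu|U|/4$ from
\[
e_0(\mathbf y)+\tfrac14|\mathbf y-\mu\bone|^2 .
\]
Let $\eta(\mu)$ be the minimum of this function on the diagonal, minus its global minimum. It is continuous in $\mu\ge0$. By~\cite[Theorem~1.2(i)]{GRS25}, no minimizing triple is pristine when $U=0$ and $0<\mu<\mu_c$, so $\eta>0$ there. Also $\eta(0)>0$. Indeed $-e_0(\mathbf y)\le|\mathbf y|$ by the Cauchy--Schwarz inequality, with equality on the axes and not on the diagonal. So $\eta$ has a positive minimum on $[0,\mu_c-\eps]$. For small $U_\eps$ this minimum exceeds $\mu|U|/2$, and no minimizer is pristine. Theorem~\ref{thm:O} gives (i).

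\underline{Large $\mu$}. All minimizers lie in $[1,3]^3$. It is proved in~\cite[Section~4.2]{GRS25} that the best pristine triple $t_*\bone$ at $U=0$ satisfies
\[
\cE_0(\bt)\ge\cE_0(t_*\bone)+\frac{\mu-\mu_c'}{4t_*}\,|\bt-t_*\bone|^2 ,
\]
and here $1\le t_*\le3$. By~\eqref{eq:scaling}, Proposition~\ref{prop:reg} and Cauchy estimates in $U$, the first two derivatives of $\cE_U-\cE_0$ are $O(|U|)$ on the cube. Hence all minimizers lie within $C|U|/\eps$ of $t_*\bone$. The Hessian of $\cE_0$ is at least $\eps/6$ at that point, and its Lipschitz constant does not depend on $\mu$. So if $|U|\le c\min(\eps,1)^2$, the function $\cE_U$ is strictly convex on a convex set containing all its minimizers. The minimizer is then unique, hence invariant under permutations. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Loss of translation invariance for moving nuclei}\label{sec:LRO}

We prove Theorem~\ref{thm:LRO}. Constants may depend on $\mu,U,I,\eps$, but not on $\beta\ge1$, $M$ or $L$.

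\subsection{The Peierls condition}

The sets $\cM_i$ are compact and disjoint, and we may assume that their distances exceed $2\eps$. For a hexagon $p$, let
\[
d_p:=\min_i\max_{x\in p}\dist(\bt_x,\cM_i),\qquad w_p:=\min\big\{1,\,(2d_p/\eps-1)_+\big\}.
\]
We call $p$ \emph{bad} if $d_p>\eps$, and \emph{good} otherwise. A good hexagon determines an index $i$, and adjacent good hexagons determine the same one.

Suppose that the term of $p$ in~\eqref{eq:finite} vanishes. Then the six triples around $p$ are minimizing, and they agree in two colours. Two entries of a permutation of $(t,t,v)$ with $t<v$ determine the position of $v$, so $d_p=0$. By compactness there is $\kappa>0$ such that, for all amplitudes in $I$,
\begin{equation}\label{eq:peierls}
H_{\Lambda_L}(\bt)+\sum_bF(t_b)-\kappa\sum_{p\subset\Lambda_L}w_p\ \ge\ |\Lambda_L|\cE_{\min}-CL .
\end{equation}

\subsection{The free energy of bad hexagons}

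Let $P$ be a set of hexagons of $\Lambda_L$ in one coset of $3\LL_2$. Write $\cH=\cH_{\Lambda_L}$ and $W=\sum_{p\in P}w_p$.

\begin{lemma}\label{lem:free}
There is $\eta=\eta(\beta,M)$, tending to $0$ as $\min(\beta,M)\to\infty$, such that
\[
\Tr\re^{-\beta(\cH-\kappa W)}\le\re^{\beta(\eta|P|+CL)}\Tr\re^{-\beta\cH}.
\]
\end{lemma}

\begin{proof}
Keeping every third mirror, we obtain a tiling by triangles of side $3$. Each of them contains one whole hexagon, at its centre. We place the tiling so that these central hexagons include $P$. Its reflections preserve the colours, so they permute the functions $w_p$. For a union $\Lambda$ of large triangles with labels $\lambda_p\in\{0,1\}$, set
\[
E_\Lambda(\lambda):=-\beta^{-1}\log\Tr\exp\Big(-\beta\Big(\cH_\Lambda-\kappa\sum_p\lambda_pw_p\Big)\Big).
\]
Here we shift the one-bond operator $-\frac1{2M}\partial_t^2+F$ by a constant, so that its partition function is $1$. Property (H1) is clear. For (H2), remove the hopping terms and the $w_p$ next to the common sides; the partition function then factorizes.

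We check (H3) with $g=0$. By the Trotter formula, the partition function is a limit of integrals over independent piecewise constant paths $t_b(\tau)\ge0$, with positive weights. The proof of Lemma~\ref{lem:fock} applies unchanged to such time-dependent amplitudes. So the electronic factor is $\av{\Omega^-,\Omega^+}$, times a factor $4$ per atom. Fix the paths on the cut bonds. Multiply $\Omega^\pm$ by the weight $\exp(\kappa\int\sum\lambda_pw_p)$ of its own side, and integrate over the paths of that side. The Cauchy--Schwarz inequality, in Fock space and in the cut paths, gives (H3).

We apply Lemma~\ref{lem:chess} to a periodic extension of the indicator function of $P$. Boundary effects contribute $CL$. This gives the stated inequality, with $\eta=e(0)-e(1)$ the difference between the two constant labellings.

To bound the partition function of the labelling $1$ from above, we use~\eqref{eq:peierls}. It leaves a factor $4$ per atom, and a free Neumann partition function $z_N$ per bond. To bound that of the labelling $0$ from below, fix a minimizer and an integer $n$. Confine each $t_b$, with Dirichlet conditions, to an interval of length $|I|/n$ containing its optimal value. This costs $C/n$ per atom and leaves a factor $z_D$ per bond. With $y=\beta\pi^2n^2/(2M|I|^2)$,
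\[
z_N=\sum_{k\ge0}\re^{-yk^2/n^2}\le2n\sum_{k\ge0}\re^{-4yk^2}\le2n\,\re^y\sum_{k\ge1}\re^{-yk^2}=2n\,\re^yz_D .
\]
Hence $\eta\le C\big(n^{-1}+\beta^{-1}\log(8n)+n^2/M\big)$ for every $n$.
\end{proof}

\begin{lemma}\label{lem:prob}
For each $0<q<1$ there are $\beta_0,M_0,C_q$ such that, for $\beta\ge\beta_0$ and $M\ge M_0$,
\[
\PP_L(\text{all }p\in P\text{ are bad})\le\re^{C_qL}q^{|P|}.
\]
\end{lemma}

\begin{proof}
Choose $S$ with $\re^{-\kappa S/2}=q$, and let $r=\beta/S\ge1$. Hölder's inequality for Schatten norms gives
\[
\Tr\big(\re^{\kappa SW}\re^{-\beta\cH}\big)\le\big\|\re^{\kappa SW}\re^{-S\cH}\big\|_r\,\big(\Tr\re^{-\beta\cH}\big)^{1-1/r}.
\]
The function $W$ is Lipschitz, with $|\nabla W|^2\le C|P|$. For $\psi_\tau=\re^{\kappa\tau W}\re^{-\tau\cH}\psi$ we have, in the sense of forms,
\[
\frac12\frac{\rd}{\rd\tau}\|\psi_\tau\|^2=-\Big\langle\psi_\tau,\Big(\cH-\kappa W-\frac{\kappa^2\tau^2}{2M}|\nabla W|^2\Big)\psi_\tau\Big\rangle .
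\]
The same identity holds on the $k$-th exterior power, with the operator summed over the $k$ factors. So, for every $k$, the product of the $k$ largest singular values of $\re^{\kappa SW}\re^{-S\cH}$ is at most the corresponding product for $\re^{CS^3|P|/M}\re^{-S(\cH-\kappa W)}$. This weak log-majorization implies the same inequality between the Schatten norms. With Lemma~\ref{lem:free}, we get
\[
\int\re^{\kappa SW}\rd\PP_L\le\exp\big(S|P|(\eta+CS^2/M)+CSL\big).
\]
We choose $\beta_0\ge S$ and $M_0$ so that $\eta+CS^2/M\le\kappa/2$. The bound is then uniform, and it passes to the limits $\beta\to\infty$ and $M\to\infty$. Since $W=|P|$ on the event considered, Markov's inequality concludes.
\end{proof}

\subsection{Conclusion}

We first remove the factor $\re^{C_qL}$. Fix a finite set $P$ in one coset, and take $m$ so large that its translates by $3m\LL_2$ are disjoint. Let $n_L\asymp L^2$ be the number of these translates in $\Lambda_L$, and let $X$ count those that are entirely bad. For $s>0$, we expand $(1+s)^X$ over families of translates and apply Lemma~\ref{lem:prob} to each union. With Jensen's inequality,
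\[
(1+s)^{\EE X}\le\EE(1+s)^X\le\re^{C_qL}\big(1+sq^{|P|}\big)^{n_L}.
\]
Letting $L\to\infty$ and then $s\to0$ gives $\limsup\EE X/n_L\le q^{|P|}$. The same holds for every translate of $P$, and being bad is an open condition. So every infinite-volume state satisfies $\PP(P\text{ is bad})\le q^{|P|}$. There are nine cosets, hence
\[
\PP(\text{all }p\in P\text{ are bad})\le q^{|P|/9}\qquad\text{for every finite set }P.
\]

The hexagons form a triangular lattice. For small $q$, there is almost surely no infinite bad path. Take hexagons $p\ni x$ and $p'\ni y$. If no good path joins them, then one of them is bad or is surrounded by a bad circuit. This has probability at most
\[
2q+2\sum_{n\ge6}n\,6^n\,q^{n/9},
\]
which is less than $\eps$ for small $q$. Along a good path the index $i$ is constant. This proves Theorem~\ref{thm:LRO}. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Regularity of the energy at weak interaction}\label{app}

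We prove Proposition~\ref{prop:reg}. We use the multiscale scheme of~\cite{GM10}, stopped at the scale of the gap as in~\cite{GJMP16}. Power counting gives third derivatives of size $\log(1/|\bs|)$, and a cancellation removes the logarithm.

\subsection{Grassmann integrals}

We work on a torus with periods $L\LL_6$ and $N$ atoms, at inverse temperature $\beta$, with a time step $\delta$. Write $k=(\omega,\bk)$, and identify convolution kernels with their $6\times6$ symbols. The ratio of the interacting to the free partition function is the limit, as $\delta\to0$, of the Gaussian Grassmann integral
\[
\int\re^{-V_0}\,\rd\mu_{D^{-1}},\qquad V_0=U\int\bar\psi_\uparrow\psi_\uparrow\bar\psi_\downarrow\psi_\downarrow,\qquad D(k)^{-1}=-\tfrac\delta2\coth\tfrac\delta2\big(\ri\omega+T(\bk)\big).
\]
The covariance $D^{-1}$ is the free propagator on the time grid. At equal times it takes the mean of its two one-sided limits, which accounts for the constants $\frac12$ in the interaction.

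For a kernel with $m$ arguments, and for an even polynomial $V$ with antisymmetric kernels $V^{(m)}$, set
\[
\|V^{(m)}\|_j:=\sup_{X_1}\int|V^{(m)}|\,(1+2^{-j}\operatorname{diam})^2\,\rd X_2\cdots\rd X_m,\quad\|V\|_{j,r}:=\sum_{m\ge2}r^m\|V^{(m)}\|_j .
\]
Here $\operatorname{diam}$ is the space-time diameter of the arguments. We use two standard facts from~\cite{SW00,PS08}, with the notion of determinant bound of~\cite{PS08}.
\begin{itemize}
\item[(G1)] Let the covariance $\cC$ have determinant bound $b$, and let $x:=2b^{-2}\|\cC\|_j\|V\|_{j,r+3b}\le\frac12$. Then $\int\re^{-V(\psi+\psi')}\rd\mu_\cC(\psi')=\re^{-\beta Nf-V'(\psi)}$, where
\[
\|V'\|_{j,r}\le(1-x)^{-1}\|V\|_{j,r+3b},\qquad|f|\le C\|V\|_{j,r+3b}.
\]
Both $f$ and $V'$ depend analytically on parameters.
\item[(G2)] Determinant bounds add when covariances are added. A covariance with $(\beta N)^{-1}\sum_k\|\cC(k)\|\le b^2$ has determinant bound $Cb$. The free propagator of the one-body Hamiltonian $1$ has a determinant bound independent of $\beta$ and $\delta$.
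\end{itemize}
The tree expansion that proves (G1) is unaffected by our weight, which is submultiplicative along trees.

\subsection{The scales}

Fix $\bs_0\in\Delta\setminus\{0\}$, and let $J\ge0$ be the largest integer with $|\bs_0|\le2^{2-J}$. We take $\beta$, $L$ and $\delta^{-1}$ much larger than $2^J$. No constant below depends on these parameters or on $\bs_0$.

For $\bs\in\Delta$ we have $|T|\ge c|\bs|$ by~\cite[Lemma~2.1]{GRS25}. The pristine Dirac cones, which sit at $\bk=0$, give $|T(\bk)|\ge c|\bk|-C|\bs|$. Together these imply
\begin{equation}\label{eq:free}
\|D(k)^{-1}\|\le C(|k|+|\bs|)^{-1}.
\end{equation}
Let $T_0$ be the value of $T(\bk)$ at $\bk=0$ and $\bs=0$. Its eigenvalues are $\pm3$ and $0$, the latter four times. So $\Pi:=T_0^2/9$ is a projection.

Let $\varphi$ be smooth and radial, equal to $1$ for $|k|\le\frac12$ and to $0$ for $|k|\ge1$. Set $\varphi_0=1$, $\varphi_j(k)=\varphi(2^jk)$ for $1\le j\le J$, and $\varphi_{J+1}=0$. For a small $\eta>0$, let $\cD_j$ be the complex $\eta2^{-j}$-neighbourhood of the segment $[0,\bs_0]$ if $j<J$, and of the point $\bs_0$ if $j=J$.

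For $1\le j\le J$, let $G_j:=\tilde\varphi_jD^{-1}$. Here $\tilde\varphi_j$ is a smooth cutoff on the scale $2^{-j}$, equal to $1$ on the support of $\varphi_j-\varphi_{j+1}$, and supported in an annulus if $j<J$. By~\eqref{eq:free}, on its support and for $\bs\in\cD_j$ we have $\|\partial_k^nD^{-1}\|\le C_n2^{(n+1)j}$ and $D+T_0=O(2^{-j})$. Integration by parts gives
\begin{equation}\label{eq:Gj}
\|G_j\|_j\le C2^j,\quad\|(\re^{\ri k\cdot y}-1)G_j\|_j\le C|y|(1+2^{-j}|y|),\quad\|\Pi G_j\|_j\le C .
\end{equation}
For the last bound we used $T_0G_j=(D+T_0)G_j-\tilde\varphi_j$.

\subsection{The induction}

Start from $V_0$ and $\Sigma_0=0$. At step $j$, apply (G1) to $V_j$ with the covariance
\[
\cC_j:=(\varphi_j-\varphi_{j+1})(D+\Sigma_j)^{-1}.
\]
This gives a constant $f_j$, a quadratic term with spin-independent symbol $q_j$, and a remainder $V_{j+1}$ of degree at least four. We absorb the quadratic term into the remaining Gaussian integral, which amounts to setting $\Sigma_{j+1}:=\Sigma_j+\varphi_{j+1}q_j$. We define $q_j(k)$ for all real $k$ by using the shortest space-time displacements on the torus, with ties shared equally.

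Let $r$ be a large constant and $\nu_j:=2^{-j/2}\|V_0\|_{0,r}$. We claim that for small complex $U$ all these objects are analytic on $\cD_j$, with
\begin{equation}\label{eq:ind}
\|V_j\|_{j,r2^{-j}}\le8^{-j}\nu_j,\qquad\|q_j\|_j\le C2^{-j}\nu_j,\qquad|f_j|\le C8^{-j}\nu_j .
\end{equation}

It is enough to show that $\|\cC_j\|_j\le C2^j$ and that $\cC_j$ has determinant bound $b2^{-j}$, with $C$ and $b$ independent of $r$. Indeed, (G1) then applies with output radius $(r-3b)2^{-j}$ and $x\le C\nu_j$, and it gives the bounds on $q_j$ and $f_j$. Since $V_{j+1}$ has degree at least four,
\[
8^{j+1}\|V_{j+1}\|_{j+1,r2^{-j-1}}\le8\Big(\frac r{2(r-3b)}\Big)^4\frac{\nu_j}{1-C\nu_j}\le\nu_{j+1}
\]
if $r$ is large and then $U$ is small.

The symbol of $\cC_0$ differs from that of the propagator in (G2) by a function which is $O((1+\omega^2)^{-1})$, together with all its derivatives. This gives both bounds for $j=0$. Now let $j\ge1$, and assume~\eqref{eq:ind} for all $i<j$.

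We first show that $q_i^0:=q_i|_{k=0,\,\bs=0}$ satisfies
\begin{equation}\label{eq:sym}
q_i^0=\Pi\,q_i^0\,\Pi .
\end{equation}
At $\bs=0$, every step is invariant under $\LL_2$ and under the rotation by $2\pi/3$ about an atom. The kernel of $T_0$ is spanned by four Bloch waves, each with a Dirac momentum and supported on one sublattice. Each transforms by a character of these symmetries that occurs only once in $\mathbb C^6$. So each is an eigenvector of $q_i^0$ and of its adjoint. Every step is also invariant under reversing time and multiplying both $\psi$ and $\bar\psi$ by $\ri$ on $A$ and by $-\ri$ on $B$. Thus $q_i^0$ exchanges the two sublattices, and the four eigenvalues vanish. This proves~\eqref{eq:sym}.

For $\bs\in\cD_j$, write
\begin{equation}\label{eq:split}
q_i(k)=\big(q_i(k)-q_i(0)\big)+\big(q_i(0)-q_i^0\big)+q_i^0
\end{equation}
and multiply by $G_j$. The first term has norm at most $C2^i\|q_i\|_i\le C\nu_i$, by the second bound in~\eqref{eq:Gj}. Cauchy's estimate in $\cD_i$ gives $\|q_i(0)-q_i^0\|\le C\nu_i|\bs|\le C\nu_i2^{-j}$, so the second term contributes $C\nu_i$ too. So does the third, by~\eqref{eq:sym} and the last bound in~\eqref{eq:Gj}. Hence $\|\Sigma_jG_j\|_j\le C\nu_0$. For small $U$, the Neumann series for
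\[
\cC_j=(\varphi_j-\varphi_{j+1})\,G_j(1+\Sigma_jG_j)^{-1}
\]
gives $\|\cC_j\|_j\le C2^j$. The symbol is supported in a set of volume $C8^{-j}$, so (G2) gives the determinant bound. This proves~\eqref{eq:ind}.

\subsection{The derivatives}

Let $\bs\in\cD_J$, $|k|\le1$ and $\rho:=|k|+|\bs_0|$. Used pointwise,~\eqref{eq:free} and~\eqref{eq:split} show that $\Pi D^{-1}$ and $D^{-1}\Pi$ are bounded, and that $\Sigma_jD^{-1}$ and $D^{-1}\Sigma_j$ are $O(\nu_0)$. So all the changes of Gaussian measure are legitimate. Their normalizations telescope, and
\begin{equation}\label{eq:total}
\frac1{\beta N}\log\int\re^{-V_0}\rd\mu_{D^{-1}}=-\sum_{j=0}^Jf_j+\frac2{\beta N}\sum_{|k|\le1}\log\det\big(1+D^{-1}\Sigma_J\big).
\end{equation}
The right-hand side is analytic and uniformly bounded for $\bs\in\cD_J$ and $|U|<U_1$. At real points it tends to $-R$ as $\delta\to0$, $L\to\infty$ and $\beta\to\infty$. By Vitali's theorem, it remains to bound its derivatives at $\bs_0$. Let $\partial$ be a derivative in a real unit direction of $\bs$; mixed derivatives follow by polarization.

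For $n\le3$, Cauchy's estimate gives $|\partial^nf_j|\le C\nu_j$, which is summable. Set $Q:=D+\Sigma_J$ and $G:=Q^{-1}$. Only the scales with $2^i\le C/\rho$ contribute to $\Sigma_J(k)$. So~\eqref{eq:ind} gives
\[
\|G\|\le C\rho^{-1},\quad\|\Pi G\|+\|G\Pi\|+\|\partial Q\|\le C,\quad\|\partial^nQ\|\le C\rho^{3/2-n}\quad(n=2,3).
\]
The first two derivatives of $\log\det Q$ are therefore $O(\rho^{-2})$, and
\[
\partial^3\log\det Q=2\Tr(G\,\partial Q)^3+O(\rho^{-5/2}).
\]

To control the cubic term, we pair $k$ with $-k$. The cutoffs are even, and our norms control two $k$-derivatives of $q_i$. With~\eqref{eq:sym}, this gives
\[
\partial Q(k)-\partial Q(-k)=O(\rho^{1/2}),\qquad Q(k)+Q(-k)=\Pi\,O(1)\,\Pi+O(|\bs_0|+\rho^{3/2}).
\]
It follows that
\[
G(k)+G(-k)=G(k)\big(Q(k)+Q(-k)\big)G(-k)=O(|\bs_0|\rho^{-2}+\rho^{-1/2}).
\]
The cubic terms at $k$ and $-k$ thus add up to $O(|\bs_0|\rho^{-4}+\rho^{-5/2})$. This is integrable over the unit ball of $\R^3$, uniformly in $\bs_0$.

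The same bounds hold with $\Sigma_J$ replaced by $0$. This controls the derivatives of~\eqref{eq:total}. It also controls those of the part $|k|\le1$ of~\eqref{eq:e0}, and the remaining part is smooth on $\Delta$. Proposition~\ref{prop:reg} follows. \qed

\end{document}
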